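\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Auto}{\underline{\mathsf{Aut}}^0}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{rmk}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
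\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{Tate--Shafarevich twists and deformation types of symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Tate--Shafarevich twist can change the deformation type of a projective $\BQ$-factorial terminal primitive symplectic variety. Thus Sacc\`a's conjecture on twists of hyperk\"ahler manifolds fails for their singular counterparts, in every dimension $2n\geq 4$. For $n\geq 3$ our examples are simply connected, and the twists of a single Lagrangian fibration realise more than $2^n/(6n)$ homeomorphism types. The conjecture for smooth varieties is not decided here.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex projective symplectic variety and $\pi\colon X\to B$ a Lagrangian fibration. If we cut $X$ into pieces $\pi^{-1}(U_i)$ and reglue them along flows of vertical vector fields, we obtain a \emph{Tate--Shafarevich twist} $X^\phi\to B$. The two fibrations are isomorphic over a neighbourhood of every point of $B$.

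For a hyperk\"ahler manifold fibred with integral fibres, Sacc\`a \cite{Sac24} constructed a distinguished twist, the compactified relative Albanese, and predicted that it is deformation equivalent to $X$. The general form of Sacc\`a's conjecture, formulated by Bai \cite[Conjecture 1]{Bai26}, asserts for every Lagrangian fibration of a hyperk\"ahler manifold that
\begin{equation}\label{conj}
X \text{ and } X^\phi \text{ are projective}\quad\Longrightarrow\quad X \text{ and } X^\phi \text{ are deformation equivalent}.
\end{equation}
This holds if $\phi$ lies in the identity component of the Tate--Shafarevich group, by work of Abasheva--Rogov and Abasheva \cite{AR21,Aba24}; see \cite{Mar14,DMS24} for computations of that group. Bai \cite{Bai26} proved \eqref{conj} when $B$ is smooth and both fibrations have $C^\infty$-sections, and showed that projective twists always have isomorphic rational Hodge structures.

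The question makes equal sense for $\BQ$-factorial terminal primitive symplectic varieties. Their deformation and moduli theory parallels the smooth one \cite{Nam06,BL22}, and Sacc\`a's general compactification theorem for torsors produces varieties with $\BQ$-factorial terminal singularities. As far as we know, \eqref{conj} had been neither proved nor disproved in this class. We show that it is false.

\begin{theorem}[Theorem \ref{main}]
For every $n\geq 2$ there is a Lagrangian fibration $X\to B$ of a projective $\BQ$-factorial terminal primitive symplectic variety of dimension $2n$, and a class $\phi$ with $4\phi=0$, such that $X^\phi$ is again a variety of this kind, but is neither homeomorphic nor deformation equivalent to $X$.
\end{theorem}

The examples have quotient singularities, which are isolated if $n=2$. All fibres are irreducible, and $X$ and $X^\phi$ have isomorphic rational cohomology rings. For $n\geq 3$ both varieties are simply connected, the fibrations are smooth over the complement of a subset of codimension at least two, and $X\to B$ has a section. For $n=3$ moreover every holomorphic form on the regular locus is a polynomial in the symplectic form, as on a hyperk\"ahler manifold. These properties are collected in Proposition \ref{properties}.

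In a fixed dimension, primitive symplectic varieties with a Lagrangian fibration fall into finitely many deformation classes \cite{EFGMS25}. It turns out that exponentially many of them can occur within one Tate--Shafarevich group.

\begin{theorem}[Theorem \ref{count}]
For $n\geq 3$ the fibration $X\to B$ above has more than $2^n/(6n)$ projective, simply connected Tate--Shafarevich twists which are pairwise non-homeomorphic.
\end{theorem}

Our varieties are quotients $(A\times\BC^n)/\Pi$, where $A$ is an abelian variety and $\Pi$ a crystallographic group, and we twist the action of $\Pi$ by a cocycle. Usually such a cocycle changes the fibration near the points with non-trivial stabiliser. We choose $\Pi$ so that the relevant module is induced for every stabiliser. By Shapiro's lemma the cocycle then becomes trivial locally on $B$ (Proposition \ref{twist}), while it remains visible in the fundamental group of the regular locus.

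\begin{rmk}
Outside the symplectic world, twists are known to change the topology. The closest example is due to Koll\'ar \cite{Kol25}: a twist of the product of an Enriques surface and an elliptic curve can have a different fundamental group. Non-K\"ahler twists of hyperk\"ahler manifolds can have a different second Betti number \cite[Remark 5.3.13]{Aba24}. Symplectic torus quotients have been studied by Fujiki, Sawon and Schwald \cite{Fuj83,Saw14,Sch20}, among others. The half-translations in our group $\Pi$ are borrowed from the theory of Hantzsche--Wendt manifolds, see \cite{MR99}.
\end{rmk}

\begin{rmk}
Our examples are singular, so they do not refute the conjecture as stated in \cite{Bai26}. Their regular loci have infinite fundamental group. They therefore also leave open the case of irreducible symplectic varieties in the sense of \cite{GKP16}, where a condition is imposed on all quasi-\'etale covers.
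\end{rmk}

\section{Twisted torus quotients}

\subsection{Definitions}

We work over $\BC$ and use the analytic topology. A \emph{symplectic variety} is a normal variety $X$ with a symplectic form $\omega$ on $X_{\reg}$ which extends holomorphically to a resolution \cite{Bea00}. A projective symplectic variety is \emph{primitive} if $H^1(X,\Oc_X)=0$ and $H^0(X_{\reg},\Omega^2)=\BC\omega$. A \emph{Lagrangian fibration} is a surjective morphism $\pi\colon X\to B$ with connected fibres onto a normal projective variety, whose general fibre is Lagrangian.

A \emph{vertical vector field} over an open subset $U\subset B$ is a derivation of $\Oc_{\pi^{-1}(U)}$ which kills the functions pulled back from $B$. Since $\pi$ is proper, its flow exists for all times.

\begin{definition}
Let $\Auto_{X/B}$ be the sheaf of automorphisms of $X$ over $B$ which are, locally on $B$, time-one flows of vertical vector fields. It is commutative, since its sections act on the general fibre by translations. The \emph{Tate--Shafarevich group} of $\pi$ is $H^1(B,\Auto_{X/B})$. If a class $\phi$ is represented by a cocycle $(\phi_{ij})$ on an open cover $(U_i)$, the \emph{twist} $X^\phi\to B$ is obtained by glueing the spaces $\pi^{-1}(U_i)$ along the $\phi_{ij}$.
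\end{definition}

For smooth $X$ this is the definition of \cite{AR21,Bai26}.

As in \cite{BL22}, \emph{deformation equivalence} is the equivalence relation generated by proper locally trivial families over connected bases. For a projective $\BQ$-factorial terminal symplectic variety every small flat deformation is locally trivial \cite{Nam06}. A proper locally trivial family is real-analytically trivial, locally on the base \cite[Section 5]{AV21}. Hence deformation equivalent varieties are related by a homeomorphism which respects the regular loci.

\subsection{A crystallographic group and its stabilisers}

Fix $n\geq 2$ and a point $\tau$ of the upper half-plane. Let $V=\BC^n$, with basis $(e_i)$ indexed by $\BZ/n$. For $S\subset \BZ/n$ we write $\varepsilon_S$ for the linear map changing the signs of the coordinates in $S$, and $\varepsilon_i=\varepsilon_{\{i\}}$. Let $\sigma$ be the shift $e_i\mapsto e_{i+1}$. We set
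\[
D=\{\varepsilon_S\mid S\subset\BZ/n\},\qquad G=D\rtimes\langle\sigma\rangle\subset \mathrm{O}_n(\BZ).
\]
The coordinate lines carry distinct characters of $D$ and are permuted transitively by $\sigma$, so $V$ is an irreducible representation of $G$. In particular the standard symmetric form is, up to scalars, the only invariant bilinear form on $V$.

\begin{construction}\label{Pi}
Put $t_S=\frac12\sum_{i\in S}e_{i+1}$ and $L=\BZ^n+\tau\BZ^n$. Let $\Pi$ be the set of affine transformations
\[
\gamma(v)=\varepsilon_S\sigma^k v+t_S+x+\tau y,\qquad S\subset\BZ/n,\quad k\in\BZ/n,\quad x,y\in\BZ^n.
\]
Since $\sigma t_S=t_{S+1}$ and $\varepsilon_St_{S'}+t_S\equiv t_{S\triangle S'}$ modulo $\BZ^n$, this is a group. It is an extension of $G$ by $L$. We write $\bar\gamma=\varepsilon_S\sigma^k$ and $y(\gamma)=y$, so that
\begin{equation}\label{ycocycle}
y(\gamma\delta)=y(\gamma)+\bar\gamma\,y(\delta).
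\end{equation}
The quotient $B=V/\Pi=(V/L)/G$ is a normal projective variety. We denote the quotient map by $q\colon V\to B$.
\end{construction}

The stabiliser $\Pi_v$ of a point $v\in V$ maps injectively to $G$, and we identify it with its image. We let $G$ act on the real torus $\BT=\BR^n/\BZ^n$.

\begin{lemma}\label{stabilisers}
For every $v\in V$ the following hold.
\begin{enumerate}
\item $\Pi_v\cap D\subset\{\pm1\}$.
\item $H^1(\Pi_v,\BT)=0$.
\item If $-1\notin\Pi_v$, then the map $(\BR^n)^{\Pi_v}\to\BT^{\Pi_v}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\bar\gamma=\varepsilon_S$, where $S$ is neither empty nor all of $\BZ/n$. There is an $i\in S$ with $i+1\notin S$. Then $\gamma$ adds an element of $\frac12+\BZ+\tau\BZ$ to the coordinate with index $i+1$, so it has no fixed point.

(ii) Write $K=\Pi_v$ and $K_0=K\cap D$. The group $K$ permutes the coordinate circles of $\BT$, and the stabiliser of each circle is $K_0$. Hence $\BT$ is a direct sum of $K$-modules of the form $\Ind_{K_0}^K(\BR/\BZ)$. By Shapiro's lemma it suffices to see that $H^1(K_0,\BR/\BZ)=0$. This is clear if $K_0$ is trivial. Otherwise $K_0=\{\pm1\}$ acts by the sign, and the group in question is the cokernel of multiplication by $2$ on $\BR/\BZ$, which is zero.

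(iii) Here $K_0$ is trivial, so $\BT$ is induced from the trivial group. Every invariant element is then a norm $\sum_{g\in K}ga$, and the norm of a lift of $a$ to $\BR^n$ is an invariant lift.
\end{proof}

\subsection{Fibrations associated to circulant matrices}

We first fix the fibre. It is the abelian variety
\[
A=V/\Lambda,\qquad \Lambda=\BZ^n+\tau\Lambda',\qquad
\Lambda'=\begin{cases}\BZ^n& n\geq 3,\\ \BZ^2+\BZ\cdot\frac12(e_0+e_1)& n=2.\end{cases}
\]
It carries an action of $G$ and contains $\BT$ as a $G$-stable subgroup. We also fix a homomorphism $b\colon \Pi\to A[2]^G$. For $n\geq 3$ we take $b=0$. For $n=2$ the point $\frac{\tau}{2}e_0\in A$ is $G$-invariant of order two, and we put $b(\gamma)=k\frac{\tau}{2}e_0$ if $\bar\gamma=\varepsilon_S\sigma^k$. The modifications for $n=2$ serve only to make the singularities terminal.

\begin{construction}\label{Xpsi}
Let $R=\BF_2[\sigma]$ be the ring of circulant $n\times n$ matrices over $\BF_2$. It has $2^n$ elements. For $\psi\in R$ we define
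\[
c_\psi\colon\Pi\to\BT[2]=\tfrac12\BZ^n/\BZ^n,\qquad c_\psi(\gamma)=\tfrac12\,\psi\bigl(y(\gamma)\bmod 2\bigr).
\]
The group $G$ acts on $\BF_2^n$ through powers of $\sigma$, so it commutes with $\psi$. By \eqref{ycocycle} the map $c_\psi$ is therefore a cocycle, and
\begin{equation}\label{action}
\gamma\cdot(a,v)=\bigl(\bar\gamma a+b(\gamma)+c_\psi(\gamma),\ \gamma v\bigr)
\end{equation}
is a properly discontinuous action of $\Pi$ on $A\times V$. We let $X_\psi$ be the quotient and $\pi_\psi\colon X_\psi\to B$ the map induced by the second projection.

We denote by $\Gamma_\psi$ the group of all lifts of the transformations \eqref{action} to $V\times V$. It is a crystallographic group with $X_\psi=(V\times V)/\Gamma_\psi$. Its group of linear parts is $G$, acting diagonally, and its lattice of translations is
\begin{equation}\label{lattice}
M_\psi=\bigl\{(u+\tau w,\ x+\tau y)\ \big|\ x,y\in\BZ^n,\ w\in\Lambda',\ u\in\tfrac12\psi(y)+\BZ^n\bigr\}.
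\end{equation}
\end{construction}

\begin{example}
Let $n\geq 3$, $E=\BC/(\BZ+\tau\BZ)$ and $E'=\BC/(\BZ+2\tau\BZ)$. Then $X_\sigma$ is the quotient of $E^n\times E'^{\,n}$ by the finite group generated by the maps sending $(a,v)$ to
\[
(\sigma a,\ \sigma v),\qquad \bigl(\varepsilon_ia,\ \varepsilon_iv+\tfrac12e_{i+1}\bigr),\qquad \bigl(a+\tfrac12e_{i+1},\ v+\tau e_i\bigr).
\]
One obtains $X_0$ by omitting the term $\frac12e_{i+1}$ from the last map.
\end{example}

If a non-trivial element of $\Gamma_\psi$ with linear part $g$ has a fixed point, then its fixed locus is an affine subspace of complex codimension $2\rk(g-1)\geq 2$, the rank being taken on $V$. In particular no stabiliser contains a complex reflection. By the Chevalley--Shephard--Todd theorem, the singular locus of $X_\psi$ is exactly the image of the union of these subspaces.

\begin{proposition}\label{properties}
Let $\psi\in R$.
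\begin{enumerate}
\item The space $X_\psi$ is a projective $\BQ$-factorial primitive symplectic variety of dimension $2n$, and $\pi_\psi$ is a Lagrangian fibration with irreducible fibres.
\item The singularities of $X_\psi$ are terminal. They are isolated if $n=2$.
\item The graded ring $H^*(X_\psi,\BQ)$, with its Hodge structure, is independent of $\psi$, and $b_2(X_\psi)=6$. If $n\leq 3$, every holomorphic form on $X_{\psi,\reg}$ is a polynomial in the symplectic form.
\item If $n\geq3$, then $X_\psi$ is simply connected, $\pi_\psi$ is smooth over the complement of a closed subset of codimension at least two, and $\pi_0$ has a section.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Both $b$ and $c_\psi$ vanish on the normal subgroup $2L\subset\Pi$. Thus $X_\psi$ is the quotient of the abelian variety $Y=A\times V/2L$ by the finite group $\Pi/2L$. So it is projective and $\BQ$-factorial. As $G$ is orthogonal, the form $\omega=\sum_i da_i\wedge dv_i$ is invariant, and $X_\psi$ is symplectic by \cite[Proposition 2.4]{Bea00}.

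The group $H^1(X_\psi,\Oc)$ is the invariant part of $H^1(Y,\Oc)$, which vanishes because $V^G=0$. The action on $Y$ is free in codimension one, so Hartogs' theorem gives
\begin{equation}\label{forms}
H^0(X_{\psi,\reg},\Omega^p)=\Bigl(\textstyle\bigwedge^p(V\oplus V)^\vee\Bigr)^G\cong\displaystyle\bigoplus_{r+s=p}\mathrm{Hom}_G\bigl(\textstyle\bigwedge^rV,\bigwedge^sV\bigr).
\end{equation}
For $p=2$ this is one-dimensional, since the only invariant bilinear form on $V$ is symmetric. The fibre over $q(v)$ is the image of $A\times\{v\}$, which is irreducible and Lagrangian.

(ii) A symplectic variety is terminal if and only if its singular locus has codimension at least four \cite{Nam01}. We must therefore show that an element $\gamma\in\Pi$ with $\rk(\bar\gamma-1)=1$ has no fixed point on $A\times V$. An element of $G\setminus D$ permutes the coordinate lines in at most $n/2$ cycles, and each cycle contributes at most one dimension to its fixed space. Hence
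\begin{equation}\label{reflections}
\{g\in G\mid \rk(g-1)=1\}=\{\varepsilon_i\mid i\in\BZ/n\}\qquad\text{if } n\geq3,
\end{equation}
while for $n=2$ there are the two further elements $\pm\sigma$. If $\bar\gamma=\varepsilon_i$, then $\gamma$ has no fixed point on $V$ by Lemma \ref{stabilisers}(i).

Suppose that $n=2$ and $\bar\gamma=\pm\sigma$. A fixed point would give a vector $a\in V$ with
\[
(1\mp\sigma)a\in\tfrac{\tau}{2}e_0+\BR^2+\tau\Lambda'.
\]
The linear form $z\mapsto z_0\pm z_1$ kills the left-hand side and takes integral values on $\Lambda'$. We would get $0\in\frac\tau2+\BR+\tau\BZ$, which is absurd.

(iii) We have $H^*(X_\psi,\BQ)=H^*(Y,\BQ)^G$, where $G$ acts through the linear parts. Neither $Y$ nor this action depends on $\psi$. As a representation $H^1(Y,\BQ)$ is $\BQ^n\otimes\BQ^4$, so $b_2=\dim\bigwedge^2\BQ^4=6$.

The restriction of $\bigwedge^rV$ to $D$ is a sum of distinct characters, indexed by the subsets of $\BZ/n$ of size $r$. If $n\leq 3$, these subsets are permuted transitively by $\sigma$. The representations $\bigwedge^rV$ are then irreducible and pairwise non-isomorphic. Hence \eqref{forms} is zero for odd $p$ and spanned by $\omega^{p/2}$ for even $p$.

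(iv) By Armstrong's theorem \cite{Arm68}, the group $\pi_1(X_\psi)$ is the quotient of $\Gamma_\psi$ by the subgroup $F$ generated by the elements with a fixed point. Since $(\varepsilon_i\sigma)^n=-1$, the map $\varepsilon_i\sigma$ does not have the eigenvalue $1$. So all its lifts to $\Gamma_\psi$ lie in $F$, and in particular $M_\psi\subset F$. The linear map $\sigma$ itself belongs to $\Gamma_\psi$ and fixes the origin. As $\sigma$ and the $\varepsilon_i\sigma$ generate $G$, we get $F=\Gamma_\psi$.

By \eqref{reflections} and Lemma \ref{stabilisers}(i), the group $\Pi$ acts freely on $V$ outside a subset of codimension at least two. The map $\pi_\psi$ is smooth over the image of the free locus. Finally $v\mapsto(0,v)$ induces a section of $\pi_0$.
\end{proof}

\subsection{Relation to the untwisted fibration}

We now check that $X_\psi$ and $X_0$ are isomorphic locally on all of $B$, and that the transition maps can be chosen to be flows.

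\begin{proposition}\label{twist}
For every $\psi\in R$ there is a class $\phi\in H^1(B,\Auto_{X_0/B})$ with $4\phi=0$ such that $X_\psi\cong X_0^\phi$ over $B$.
\end{proposition}

\begin{proof}
Call an open ball $W$ centred at $v\in V$ \emph{small} if $\gamma W\cap W=\emptyset$ for all $\gamma\notin\Pi_v$. Let $\Sigma\subset B$ be the image of the set of points $v$ with $-1\in\Pi_v$. Such a point satisfies $2v\in t_{\BZ/n}+L$, so $\Sigma$ is finite.

We begin by producing sections of $\Auto_{X_0/B}$. Let $U\subset B$ be open and let $d\colon q^{-1}(U)\to\BT$ be a locally constant map with $d(\gamma v)=\bar\gamma d(v)$. Then $(a,v)\mapsto(a+d(v),v)$ induces an automorphism $T_d$ of $\pi_0^{-1}(U)$. We claim that
\begin{equation}\label{flow}
T_d\in\Auto_{X_0/B}(U)\quad\text{whenever $d$ vanishes on } q^{-1}(U\cap\Sigma).
\end{equation}
Indeed, for every $v\in q^{-1}(U)$ the element $d(v)\in\BT^{\Pi_v}$ has a lift $\xi\in(\BR^n)^{\Pi_v}$. If $q(v)\in\Sigma$ we take $\xi=0$, and otherwise we apply Lemma \ref{stabilisers}(iii). Let $W\subset q^{-1}(U)$ be a small ball around $v$. On $A\times\gamma W$ consider the constant holomorphic vector field $(\bar\gamma\xi,0)$. These fields together form a $\Pi$-invariant vector field, which descends to a vertical vector field over $q(W)$. Its time-one flow is $T_d$. This proves \eqref{flow}.

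Next, call a locally constant map $s\colon q^{-1}(U)\to\BT$ a \emph{splitting} if
\[
s(\gamma v)=\bar\gamma s(v)+c_\psi(\gamma)\qquad\text{for all }\gamma\in\Pi,\ v\in q^{-1}(U).
\]
For a splitting $s$, the map $(a,v)\mapsto(a+s(v),v)$ intertwines the actions \eqref{action} for $0$ and for $\psi$. It therefore induces an isomorphism $\theta_s\colon\pi_0^{-1}(U)\to\pi_\psi^{-1}(U)$ over $U$.

Splittings exist near every point $q(v)$. By Lemma \ref{stabilisers}(ii) there is an $a\in\BT$ with $a=\bar\gamma a+c_\psi(\gamma)$ for all $\gamma\in\Pi_v$. Choose a small ball $W$ around $v$, and for $\gamma\in\Pi$ let $s$ take the constant value $\bar\gamma a+c_\psi(\gamma)$ on $\gamma W$. By the cocycle relation this value depends only on $\gamma\Pi_v$, and $s$ is a splitting over $q(W)$.

We may thus choose an open cover $(U_i)$ of $B$ with splittings $s_i$, such that each point of $\Sigma$ lies in only one $U_i$. By \eqref{flow} the automorphisms
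\[
\phi_{ij}=\theta_{s_i}^{-1}\circ\theta_{s_j}=T_{s_j-s_i}
\]
form a cocycle with values in $\Auto_{X_0/B}$. If $\phi$ denotes its class, the $\theta_{s_i}$ glue to an isomorphism $X_0^\phi\cong X_\psi$.

Finally, $2s_i$ is equivariant because $2c_\psi=0$. At a point above $\Sigma$ its value is fixed by $-1$, so $4s_i$ vanishes there. By \eqref{flow} we have $T_{4s_i}\in\Auto_{X_0/B}(U_i)$, and hence $4\phi=0$.
\end{proof}

\begin{rmk}
Let $n\geq3$. Over the image of the free locus of $\Pi$, the fibration $\pi_0$ is an abelian scheme and $\pi_\psi$ is a torsor under it. Thus $X_0$ is a $\BQ$-factorial terminal symplectic compactification of the relative Albanese of $X_\psi$, in the terminology of \cite{Sac24}.
\end{rmk}

\section{Comparing fundamental groups}

By Propositions \ref{properties} and \ref{twist}, all the $X_\psi$ are projective $\BQ$-factorial terminal primitive symplectic varieties, and all are twists of $X_0$. It remains to tell them apart.

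\begin{theorem}\label{main}
For every $n\geq2$ the regular loci of $X_0$ and $X_\sigma$ have non-isomorphic fundamental groups. The varieties $X_0$ and $X_\sigma$ are not homeomorphic, and hence not deformation equivalent.
\end{theorem}

\begin{theorem}\label{count}
For $n\geq3$ the varieties $X_\psi$, $\psi\in R$, realise more than $2^n/(6n)$ homeomorphism types.
\end{theorem}

The failure of \eqref{conj} cannot be repaired by passing to other birational models, for instance to another compactification of the relative Albanese.

\begin{corollary}
Let $Z_0$ and $Z_\sigma$ be projective terminal symplectic varieties birational to $X_0$ and $X_\sigma$ respectively. Then $Z_0$ and $Z_\sigma$ are not deformation equivalent.
\end{corollary}

\begin{proof}
A birational map between projective terminal varieties with trivial canonical class is an isomorphism in codimension one \cite[Corollary 3.54]{KM98}. It therefore preserves the fundamental group of the regular locus. So does deformation equivalence, and the claim follows from Theorem \ref{main}.
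\end{proof}

The next lemma reduces both theorems to a comparison of the lattices $M_\psi$.

\begin{lemma}\label{reduction}
Let $\psi,\psi'\in R$.
\begin{enumerate}
\item We have $\pi_1(X_{\psi,\reg})\cong\Gamma_\psi$.
\item Every homeomorphism $X_\psi\to X_{\psi'}$ respects the regular loci.
\item Every isomorphism $\Gamma_\psi\to\Gamma_{\psi'}$ induces an automorphism $\alpha$ of $G$ and an isomorphism $f\colon M_\psi\to M_{\psi'}$ such that $f\circ g=\alpha(g)\circ f$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The free locus of $\Gamma_\psi$ in $V\times V$ is the complement of a locally finite union of affine subspaces of real codimension at least four. It is thus simply connected, and its quotient is $X_{\psi,\reg}$.

(ii) It suffices to show that the singular locus is the closure of the set of points whose integral local homology has torsion. Regular points are not in this set.

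Let $Z\subset V\times V$ be maximal among the non-empty fixed loci of non-trivial elements of $\Gamma_\psi$, and let $r$ be its real dimension. The points $z\in Z$ which lie on no other such fixed locus are dense in $Z$. The stabiliser $K$ of such a point is non-trivial, fixes $Z$ pointwise, and acts freely on the unit sphere $\mathbb{S}$ of the normal space. This sphere has dimension at least three. The image $\bar z$ of $z$ has a neighbourhood homeomorphic to $\BR^r\times\mathrm{Cone}(\mathbb{S}/K)$, so
\[
H_{r+2}(X_\psi,X_\psi\setminus\{\bar z\};\BZ)\cong H_1(\mathbb{S}/K,\BZ)\cong K^{\mathrm{ab}}.
\]
This finite group is non-zero, because $K$ embeds in the solvable group $G$. As $Z$ and $z$ vary, the points $\bar z$ are dense in the singular locus.

(iii) A translation has only finitely many conjugates in $\Gamma_\psi$. An element with linear part $g\neq1$ has infinitely many, since $(1-g)M_\psi$ is infinite. Hence every isomorphism maps $M_\psi$ onto $M_{\psi'}$ and induces an automorphism of the quotient $G$. The formula holds because $G$ acts on the lattices by conjugation.
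\end{proof}

In the two subsections below we extract two invariants from these lattices. The first is a single number and works for all $n$. The second recovers $\psi$ up to a small ambiguity.

\subsection{Proof of Theorem \ref{main} via coinvariants}

For a $G$-lattice $M\subset V\times V$ let $M_G$ be its group of coinvariants. It is finite, as $-1\in G$. By Lemma \ref{reduction} it is enough to show that $(M_0)_G$ and $(M_\sigma)_G$ have different orders.

By \eqref{lattice} there is an isomorphism of $G$-modules
\[
M_\psi\cong N_\psi\oplus\Lambda'\oplus\BZ^n,\qquad N_\psi=\bigl\{(u,y)\in\BR^n\times\BZ^n\ \big|\ u\in\tfrac12\psi(y)+\BZ^n\bigr\},
\]
so only the summands $N_\psi$ matter. The sum of the coordinates identifies $(\BZ^n)_G$ with $\BZ/2$. Since $N_0=\BZ^n\oplus\BZ^n$, the group $(N_0)_G$ has order four.

On the other hand, consider $z=(\frac12e_1,e_0)\in N_\sigma$. We have $z-\varepsilon_1z=(e_1,0)$, so the $G$-submodule generated by $z$ contains $\BZ^n\times0$. It also surjects onto the second factor $\BZ^n$, and is therefore all of $N_\sigma$. It follows that $(N_\sigma)_G$ is cyclic. It is killed by $2$, so it has order at most two. \qed

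\subsection{Proof of Theorem \ref{count} via binary codes}

Let $n\geq 3$. The operator $p_i=\frac12(1-\varepsilon_i)$ projects $V\times V$ onto $\BC e_i\times\BC e_i$. We measure how far $M_\psi$ is from being the direct sum of its projections.

\begin{definition}
We set
\[
P_{\psi,i}=p_i(M_\psi)\big/\bigl(M_\psi\cap p_i(M_\psi)\bigr),\qquad P_\psi=\bigoplus_{i\in\BZ/n}P_{\psi,i},
\]
and we let $C_\psi\subset P_\psi$ be the image of $M_\psi$ under $(p_i)_i$.
\end{definition}

\begin{lemma}\label{code}
We have $P_0=0$. If $\psi\notin\{0,1\}$, there are identifications $P_{\psi,i}=\BF_2^2$ with the following properties. The group $D$ acts trivially on $P_\psi=\BF_2^n\oplus\BF_2^n$, the element $\sigma$ acts by the shift on both summands, and
\[
C_\psi=\{(\psi(y),y)\mid y\in\BF_2^n\}.
\]
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{lattice}. Let $\psi=\sum_k\psi_k\sigma^k$ with $\psi_k=1$ for some $k\neq0$. Then $\psi(e_i)$ has a non-zero coordinate other than the $i$-th one. An element of $M_\psi$ lying in $\BC e_i\times\BC e_i$ must therefore have $y_i$ even, and we get
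\[
M_\psi\cap p_i(M_\psi)=(\BZ+\tau\BZ)e_i\times(\BZ+2\tau\BZ)e_i.
\]
Similarly the linear forms $y\mapsto\psi(y)_i$ and $y\mapsto y_i$ on $\BF_2^n$ are independent, so
\[
p_i(M_\psi)=(\tfrac12\BZ+\tau\BZ)e_i\times(\BZ+\tau\BZ)e_i.
\]
In the notation of \eqref{lattice}, the classes of $2u_i$ and $y_i$ modulo $2$ thus identify $P_{\psi,i}$ with $\BF_2^2$. The remaining assertions follow at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Suppose that $X_\psi$ and $X_{\psi'}$ are homeomorphic, and let $\alpha$ and $f$ be given by Lemma \ref{reduction}. The rank of $g-1$ on either lattice is four times its rank on $V$. By \eqref{reflections} there is therefore a permutation $\rho$ of $\BZ/n$ with $\alpha(\varepsilon_i)=\varepsilon_{\rho(i)}$.

Write $\alpha(\sigma)\in D\sigma^m$. Applying $\alpha$ to $\sigma\varepsilon_i\sigma^{-1}=\varepsilon_{i+1}$ gives $\rho(i+1)=\rho(i)+m$. After composing with an inner automorphism of $\Gamma_{\psi'}$ we may assume that $\rho(0)=0$. Then $\rho(i)=mi$, and $m$ is a unit modulo $n$.

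We now have $f\circ p_i=p_{mi}\circ f$ on $M_\psi\otimes\BQ$. So $f$ induces isomorphisms $h_i\colon P_{\psi,i}\to P_{\psi',mi}$, whose sum $h$ maps $C_\psi$ onto $C_{\psi'}$. By Lemma \ref{code}, this already shows that $X_0$ is not homeomorphic to $X_\psi$ for any $\psi\notin\{0,1\}$.

Assume that $\psi,\psi'\notin\{0,1\}$. As $D$ acts trivially on $P_{\psi'}$, we have $h\circ\sigma=\sigma^m\circ h$. Under the identifications of Lemma \ref{code} this says that all $h_i$ equal $h_0\in\GL_2(\BF_2)$. Hence $C_{\psi'}$, and with it $\psi'$, is determined by $\psi$ and the pair $(m,h_0)$. There are fewer than $6n$ such pairs. The number of homeomorphism types is therefore at least
\[
1+\frac{2^n-2}{6n}>\frac{2^n}{6n}.\qedhere
\]
\end{proof}

\end{document}
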